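# A Nearly Optimal Algorithm for Barycentric Spanners of Convex Sets, Lower Bounds and Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $C$-approximate barycentric spanner of a compact set $S\subset\mathbb R^d$ is a basis, chosen from $S$, in which every point of $S$ has coordinates in $[-C,C]$. We study how many calls to a linear optimization oracle are needed to find one. For fixed $C>1$, the best known bound is $O(d^2\log d)$ [Awerbuch and Kleinberg, STOC 2004].

- For convex $S$, we give a zero-error randomized algorithm with $O(d\log d\log\log d)$ expected calls and $O(d^2)$ arithmetic operations per call. It achieves $C=12$, and $C=2+\epsilon$ if $S$ is also symmetric. We show that $\Omega(d)$ calls are necessary.
- For general $S$ and a small absolute constant $C>1$, we show that $\Omega(d^2)$ calls are necessary. In this regime the Awerbuch–Kleinberg algorithm is optimal up to a logarithmic factor.

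The known algorithm may scan all $d$ coordinates to find a single improving exchange. We replace the scan by layered group tests, stop while a few coordinates are still large, and repair those without the oracle. Applications include exploration designs for arbitrary action sets and approximate Auerbach bases of norms.

## 1 Introduction

Let $S\subset\mathbb R^d$ be a compact set that spans $\mathbb R^d$. Points $x_1,\dots,x_d\in S$ form a *$C$-approximate barycentric spanner*, or *$C$-spanner*, if every point of $S$ equals $\sum_i c_ix_i$ with all $|c_i|\le C$. The set is given by a *linear optimization oracle*, which on input $q$ returns a maximizer of $\langle q,\cdot\rangle$ over $S$.

Awerbuch and Kleinberg [AK04] introduced spanners for online routing and computed them with $O(d^2\log_C d)$ calls. Their algorithm is now a standard subroutine in control [PH20], contextual bandits [ZFLM22], reinforcement learning [MBFR23] and linear bandits [W26]. To our knowledge, neither a better bound nor a superlinear lower bound was known.

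**Importance of $d$ vs $d^2$.** One call can be a matching computation or a full run of policy optimization, and some algorithms build a new spanner in every round [ZFLM22]. Yet a spanner consists of only $d$ points, and checking it takes only $2d$ calls. *Does finding a spanner really require quadratically many calls?*

For convex sets and a suitable constant $C$, it does not. Throughout, $\Lambda:=d\log d\log\log d$.

**Theorem 1.1 (Main result).** *There is a zero-error randomized algorithm with the following guarantees.*

*(a) If $S$ is convex, it finds a $12$-spanner with $O(\Lambda)$ expected calls.*

*(b) If $S$ is convex and $S=-S$, then for any $\epsilon\in(0,1]$ it finds a $(2+\epsilon)$-spanner with $O(\epsilon^{-5}\Lambda)$ expected calls.*

*In both cases the expected number of arithmetic operations is $O(d^2)$ times the bound on calls.*

In the full generality of [AK04], it does.

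**Theorem 1.2 (Lower bounds).** *Consider randomized algorithms that succeed with probability at least $1/2$.*

*(a) For every $C\ge1$, finding a $C$-spanner of a symmetric convex polytope requires $\Omega(d)$ calls.*

*(b) Finding a $1.00005$-spanner of a finite symmetric set requires $\Omega(d^2)$ calls.*

| Reference | Set | $C$ | Oracle calls |
|---|---|---|---|
| [AK04] | compact | any fixed $C>1$ | $O(d^2\log d)$ |
| Theorem 1.1(a) | convex | $12$ | $O(d\log d\log\log d)$ |
| Theorem 1.1(b) | convex, symmetric | $2+\epsilon$ | $O(\epsilon^{-5}d\log d\log\log d)$ |
| Theorem 1.2(a) | convex, symmetric | any | $\Omega(d)$ |
| Theorem 1.2(b) | finite, symmetric | at most $1.00005$ | $\Omega(d^2)$ |

### 1.1 Applications

Convexity can be dropped if slightly more than $d$ points are allowed.

**Theorem 1.3 (Exploration designs).** *For any compact spanning $S$ and $\epsilon\in(0,1]$, we can find, with $O(\epsilon^{-2}\Lambda)$ expected calls, a list $z_1,\dots,z_m\in S$ with $m\le(1+\epsilon)d$ and repetitions allowed, such that every $x\in S$ equals $\sum_jc_jz_j$ with $|c_j|\le1+\epsilon$. Moreover, $V=\frac1m\sum_jz_jz_j^\top$ satisfies*
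$$\max_{x\in S}x^\top V^{-1}x\le(1+\epsilon)^4d^2 .$$

The SpannerGreedy algorithm of [ZFLM22] uses a design with this $O(d^2)$ guarantee, which it computes in each round with $O(d^2\log d)$ calls.

**Theorem 1.4 (Auerbach bases).** *Given a subgradient oracle for a norm $\|\cdot\|$ on $\mathbb R^d$ and $\epsilon\in(0,1]$, we can find, with $O(\epsilon^{-5}\Lambda)$ expected calls, a basis $(b_i)$ and its dual basis $(x_i)$ with $\|b_i\|\le2+\epsilon$ and $\|x_i\|_*\le1$ for all $i$.*

### 1.2 Previous works

A basis of maximum volume is a $1$-spanner; this is the classical proof of Auerbach's lemma. For explicit matrices, exchange algorithms that reach an approximate local maximum of the volume appear in [K85, GE96].

The algorithm of [AK04] runs this local search through the oracle. It maintains a basis $(x_i)$ with dual basis $(b_i)$. If some $y\in S$ has $|\langle b_i,y\rangle|>C$, it replaces $x_i$ by $y$, which multiplies the volume by more than $C$. A greedy start is within a factor $d!$ of the maximum volume, so there are $O(d\log_Cd)$ exchanges. An exchange can change every $b_i$, and finding the next one may take $\Theta(d)$ calls.

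### 1.3 Overview of our approach

We keep the volume as the potential but ask less of the search. It only has to make the *sum* of the large coordinate bounds a small multiple of $d$. While this sum is large, a random test with two calls makes almost constant expected progress. Once it is small, convex combinations spread each large coordinate over many small ones.

### 1.4 Discussion of optimality

For the constants in Theorem 1.1, the complexity on convex sets is $\widetilde\Theta(d)$. For general sets and fixed $C\in(1,1.00005]$, it is $\widetilde\Theta(d^2)$.

We do not settle the intermediate cases. They are convex sets with $C<12$ ($C\le2$ in the symmetric case) and general sets with larger $C$. The two results concern different values of $C$, so they do not show that convexity is necessary in Theorem 1.1.

### 1.5 Related works

**Volumetric spanners.** These bound the $\ell_2$ norm of the coefficients and use more than $d$ points [HK16, BMV23]. The local search of [BMV23] works on an explicit list of vectors.

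**Bounded biorthogonal systems.** Spreading one badly normed pair over many good ones is an idea from Banach space theory, used by Davis and Johnson [DJ73] and by Ovsepian and Pełczyński [OP75]. The latter mix pairs with Olevskii's Haar-type matrices. Our repair steps are variants of this idea.

**Sampling and pooling.** Random sampling to control violated constraints is central to Clarkson's algorithm [C95], and pooled tests go back to Dorfman [D43].

## 2 Our Techniques

### 2.1 Layered tests

Call $\max_{x\in S}|\langle b_i,x\rangle|$ the *height* of coordinate $i$. A random coordinate reveals a violation if many heights are large, but it misses a few enormous heights. We therefore use layers. Layer $s$ queries a sum of about $2^s$ random dual vectors, in which a height above $2^s$ dominates all other terms. An exchange found in layer $s$ increases the logarithm of the volume by $\Omega(s)$, so this layer can be run with frequency proportional to $1/(s+1)$. All heights are computed exactly only about once every $d$ rounds.

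### 2.2 Repair without the oracle

We mix a point of height $\kappa$ with two points of height about $1$. The three new points have heights about $\kappa/2$, $\kappa/2$ and $\sqrt{2\kappa}$. Repeating this step reaches constant height after using $O(\kappa)$ good points. The weights are nonnegative, so symmetry is not needed.

For the constant $2+\epsilon$, we make the search maintain simplices. A simplex with $n$ vertices provides $n$ bounded coordinate functionals but occupies only $n-1$ dimensions. The spare dimension can absorb one bad coordinate at almost no cost.

### 2.3 The hard instance

We hide a partition of the coordinates into triples. Every spanner must contain two special points from each triple. Public decoy points belong to no spanner, but they mask the special points unless a query singles out two coordinates of one triple. Each call then tests only constantly many pairs.

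**Organization.** Section 3 contains preliminaries, and Section 4 presents the search. Sections 5 and 6 prove the two parts of Theorem 1.1. Appendix A proves the lower bounds, and Appendix B proves the applications.

## 3 Preliminaries

### 3.1 Notations

We assume $d\ge3$ and count exact real arithmetic operations, including square roots. The function
$$h(q):=\max_{x\in S}|\langle q,x\rangle|$$
is a norm. Querying $q$ and $-q$ yields a point $\mathrm{Opt}(q)\in S$ that attains $h(q)$.

A *system* is a family of $d$ pairs $(x_i,b_i)$ with $\langle b_i,x_j\rangle=\delta_{ij}$. The *height* of a pair is $h(b_i)$. Every $y$ equals $\sum_i\langle b_i,y\rangle x_i$. Hence, if all $x_i$ lie in $S$, they form a $C$-spanner exactly when all heights are at most $C$.

### 3.2 Basic results on systems

**Fact 3.1 (Exchange).** *Replacing $x_i$ by $y$ multiplies $\det(x_1,\dots,x_d)$ by $\langle b_i,y\rangle$.*

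**Fact 3.2 (Replacement).** *Replace some pairs of a system by equally many mutually biorthogonal pairs. If the new points lie in the span of the removed points, and the new functionals lie in the span of the removed functionals, then the result is a system.*

Both facts follow directly from the definitions. Let $\Delta^*$ be the maximum of $|\det(y_1,\dots,y_d)|$ over $y_i\in S$. The next lemma is the standard greedy start; see [AK04].

**Lemma 3.3 (Initialization).** *With $2d$ calls and $O(d^3)$ operations, we can find $x_1,\dots,x_d\in S$ with $|\det(x_1,\dots,x_d)|\ge\Delta^*/d!$.*

*Proof.* For $j=1,\dots,d$, choose $q_j\ne0$ orthogonal to $x_1,\dots,x_{j-1}$, and let $x_j=\mathrm{Opt}(q_j)$. Maintaining the orthogonal complement costs $O(d^2)$ per step. Let $Q$ and $X$ have these vectors as columns. Then $Q^\top X$ is triangular with diagonal entries $\pm h(q_j)\neq0$, so $Q$ is invertible. If $Y$ has columns in $S$, then
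$$|\det Q^\top Y|\le d!\prod_jh(q_j)=d!\,|\det Q^\top X|.\qquad\square$$

## 4 Layered Local Search

We describe the search in a form that covers both parts of Theorem 1.1. For part (a), the reader may ignore blocks.

A *layout* partitions a set of $N$ slots into *singletons* and *blocks*. Each block has at least two slots, one of which is its *base*. We require that $N$ minus the number of blocks equals $d$, so $N\le2d$. Blocks are allowed only when $S$ is convex and symmetric.

A *configuration* assigns a point $p_i\in S$ to every slot. It defines a $d\times d$ matrix $X$ with the following columns:

- $p_i$, for each singleton $i$;
- $p_i-p_o$, for each non-base slot $i$ of a block with base $o$.

We require $\Delta:=|\det X|>0$. For a slot that is not a base, $b_i$ denotes the vector dual to its column. For the base $o$ of a block $G$, we set $b_o:=-\sum_{i\in G\setminus\{o\}}b_i$.

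Fix $\gamma\in(1,2]$ and $\delta\in(0,1]$, and let $\kappa_i:=h(b_i)/\gamma$. A configuration is *light* if
$$\sum_{i:\,\kappa_i>1}\kappa_i\le\delta N,$$
and *heavy* otherwise.

### 4.1 Main result

**Theorem 4.1 (Layered search).** *For any layout, Algorithm 1 returns a light configuration, together with all $b_i$ and $\kappa_i$. In expectation it makes $O(\Lambda/(\delta\ln\gamma))$ calls and $O(d^2\Lambda/(\delta\ln\gamma))$ arithmetic operations.*

Let $L:=\lceil\log_2N\rceil$ and $H:=\sum_{s=0}^L\frac1{s+1}=O(\log\log d)$.

> **Algorithm 1.** Put $0$ in every base slot, and put the points of Lemma 3.3 in the other slots. Repeat the following round.
>
> 1. With probability $1/N$, compute every $\kappa_i$. If the configuration is then found to be light, return it.
> 2. Draw $s\in\{0,\dots,L\}$ with probability $1/((s+1)H)$, and let $k=\max\{1,2^{s-5}\}$.
> 3. Draw slots $i_1,\dots,i_k$ independently and uniformly. Let $y=\mathrm{Opt}(b_{i_1}+\dots+b_{i_k})$.
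> 4. Find a slot $i$ that maximizes $|\langle b_i,y\rangle|$. If this value exceeds $\gamma$, exchange $y$ into slot $i$ as in Lemma 4.2.

*Proof of Theorem 4.1.* The output is light by Step 1.

Initially $\Delta\ge\Delta^*/d!$. By multilinearity, $\Delta\le2^d\Delta^*$ at all times, and by Lemma 4.2 it never decreases. Thus $\ln\Delta$ increases by $O(d\log d)$ in total.

By Lemma 4.3, a round that starts from a heavy configuration increases $\ln\Delta$ by at least $\delta\ln\gamma/(128H)$ in conditional expectation. Sum this over the first $m$ rounds and let $m\to\infty$. The expected number of heavy rounds is then $O(Hd\log d/(\delta\ln\gamma))$.

A round that starts from a light configuration ends the run with probability $1/N$. So the expected number of light rounds is at most $N$.

Conditioned on the past, a round makes at most $2N/N+2=4$ expected calls. Since $k\le N$, it takes $O(d^2)$ operations. $\square$

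### 4.2 One exchange

**Lemma 4.2.** *Let $y\in S$ satisfy $\langle b_i,y\rangle\neq0$. We can replace $p_i$ by $y$, or by one of $\pm y$ if $i$ is in a block, so that $\Delta$ is multiplied by at least $|\langle b_i,y\rangle|$. All dual vectors can be updated in $O(d^2)$ operations.*

*Proof.* For a singleton, the factor is given by Fact 3.1.

Let $i$ lie in a block $G$. Replacing $p_i$ by $y$ adds $(y-p_i)u^\top$ to $X$. Here $u=e_i$ if $i$ is not the base, and $u=-\sum_{j\in G\setminus\{i\}}e_j$ if it is. In both cases $X^{-\top}u=b_i$. By the matrix determinant lemma, $\det X$ is multiplied by
$$1-\langle b_i,p_i\rangle+\langle b_i,y\rangle .$$
For one of $\pm y$, this has absolute value at least $|\langle b_i,y\rangle|$.

Every exchange is a rank-one change, so the Sherman–Morrison formula updates $X^{-1}$ in $O(d^2)$ operations. $\square$

### 4.3 Expected progress

**Lemma 4.3.** *A round that starts from a heavy configuration increases $\ln\Delta$ by at least $\delta\ln\gamma/(128H)$ in expectation.*

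*Proof.* Such a round does not stop in Step 1. Let $\kappa$ be the value $\kappa_i$ of a uniformly random slot, and let $m_s:=2^s\Pr[\kappa>2^s]$ for $s\ge0$.

Every $z>1$ satisfies $z\le2\sum_{s\ge0}2^s\mathbf 1[z>2^s]$. Since the configuration is heavy, $\sum_sm_s>\delta/2$. Let $s^*$ be the first index with $m_0+\dots+m_{s^*}>\delta/2$.

We have $s^*\le L$. Otherwise $m_{s^*}>0$ would give $m_L\ge2^L/N\ge1$, contradicting the minimality of $s^*$. For $s\le s^*$, the inequality $\min\{z,2^s\}\le1+\sum_{r<s}2^r\mathbf 1[z>2^r]$ gives
$$\mathbb E\min\{\kappa,2^s\}\le1+\sum_{r<s}m_r\le2.\tag{1}$$

We claim that, conditioned on drawing a layer $s\le s^*$, the expected increase is at least
$$(s+1)\,m_s\ln\gamma/64.\tag{2}$$

**Case $s\le5$.** Here $k=1$. With probability $2^{-s}m_s\ge m_s/32$, the sampled slot has height above $\gamma2^s$. The increase is then at least $\ln(\gamma2^s)\ge(s+1)\ln\gamma$, which proves (2).

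**Case $s\ge6$.** For $a\in\{1,\dots,k\}$, let $E_a$ be the event
$$\kappa_{i_a}>2^s\qquad\text{and}\qquad\sum_{a'\ne a}\min\{\kappa_{i_{a'}},2^s\}\le2^{s-2}.$$
By (1), the sum has mean at most $2k=2^{s-4}$. Independence and Markov's inequality give $\Pr[E_a]\ge\frac34\,2^{-s}m_s$.

On $E_a$, no other sample has $\kappa_{i_{a'}}\ge2^s$. So the events are disjoint, and their union has probability at least $3m_s/128$.

Also on $E_a$, the query is $q=b_{i_a}+v$ with $h(v)\le\gamma2^{s-2}$. Therefore
$$|\langle b_{i_a},y\rangle|\ge h(q)-h(v)\ge h(b_{i_a})-2h(v)>\gamma2^{s-1}.$$
The increase is thus at least $s\ln\gamma$. Since $3s\ge2(s+1)$, this proves (2).

Finally, multiply (2) by $1/((s+1)H)$ and sum over $s\le s^*$. $\square$

## 5 Repair by Convex Combinations

In this section $S$ is convex. A pair is *good* if its height is at most $\gamma$.

### 5.1 Main result

**Theorem 5.1 (Repair).** *There is an absolute constant $c_0\ge1$ with the following property. Let $\mathcal F$ be a subfamily of a system, with points in $S$ and known heights $\gamma\kappa_j$. Let $M=\sum_{\kappa_j>1}\kappa_j$, and suppose that $\mathcal F$ has at least $c_0M$ good pairs.*

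*With no calls and $O(d^2)$ operations, we can replace $\mathcal F$, preserving the system, by a family with points in $S$ and heights at most $11.8\gamma$. All but at most $c_0M$ of its pairs are unchanged good pairs.*

*Proof.* Give each pair that is not good the label $\kappa_j$. While some label $\kappa$ exceeds $11.8$, apply Lemma 5.2 to that pair and two unused good pairs. Give the three new pairs the labels
$$f(\kappa),\quad f(\kappa),\quad g(\kappa),\qquad\text{where}\quad f(\kappa)=\big(\sqrt{\kappa/2}+1\big)^2,\quad g(\kappa)=2+\sqrt{2\kappa}.$$
A pair with label $\kappa$ always has height at most $\gamma\kappa$.

Each initially labeled pair is the root of a ternary tree. By Lemma 5.3, these trees have at most $c_0M$ leaves in total. A tree with $m$ internal nodes has $2m+1$ leaves and uses $2m$ good pairs, so the supply suffices. There are at most $d$ splits, each costing $O(d)$ operations. $\square$

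*Proof of Theorem 1.1(a).* Apply Theorem 4.1 with no blocks, $\gamma=1.01$ and $\delta=1/(c_0+1)$. Then $M\le\delta d$, and at least $d-M\ge c_0M$ pairs are good. Theorem 5.1 gives a system with points in $S$ and heights at most $11.8\cdot1.01<12$. $\square$

### 5.2 Splitting one pair

**Lemma 5.2.** *Let $(x,b)$, $(x',b')$ and $(x'',b'')$ be three pairs of a system, with points in $S$. Suppose that $h(b)\le\gamma\kappa$ and that the last two pairs are good. Then the three pairs can be replaced by pairs with points in $S$ and heights at most $\gamma f(\kappa)$, $\gamma f(\kappa)$ and $\gamma g(\kappa)$.*

*Proof.* Let $u=\sqrt{2/\kappa}$, and define
$$
\begin{aligned}
\tilde x_1&=\frac{x+ux'}{1+u},&\tilde b_1&=\frac{1+u}2\Big(b+\frac{b'-b''}u\Big),\\
\tilde x_2&=\frac{x+ux''}{1+u},&\tilde b_2&=\frac{1+u}2\Big(b-\frac{b'-b''}u\Big),\\
\tilde x_3&=\frac{x'+x''}2,&\tilde b_3&=b'+b''-ub.
\end{aligned}
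$$
The new points are convex combinations of the old ones. Expanding gives $\langle\tilde b_i,\tilde x_j\rangle=\delta_{ij}$, so Fact 3.2 applies. By the triangle inequality,
$$h(\tilde b_1),\,h(\tilde b_2)\le\gamma\,\frac{1+u}2\Big(\kappa+\frac2u\Big)=\gamma f(\kappa),\qquad h(\tilde b_3)\le\gamma(2+u\kappa)=\gamma g(\kappa).\quad\square$$

### 5.3 Size of the splitting tree

**Lemma 5.3.** *Let $F(\kappa)$ be the number of leaves of the tree with root label $\kappa>1$. Then $F(\kappa)\le c_0\kappa$ for an absolute constant $c_0\ge1$.*

*Proof.* Let $r=2+\sqrt2$, so that $r^2<11.8$. For $\kappa>11.8$ we have $2\le g(\kappa)\le f(\kappa)$ and
$$\sqrt{f(\kappa)}-r=(\sqrt\kappa-r)/\sqrt2 .$$
Hence the tree has depth $O(1+\log\kappa)$. In particular, $F$ is bounded on bounded intervals.

Let $\phi(\kappa)=\kappa-\kappa^{3/4}$, which is positive for $\kappa\ge2$. Using $f(\kappa)\ge\kappa/2$, we get
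$$2\phi(f(\kappa))+\phi(g(\kappa))\le\kappa+3\sqrt{2\kappa}+4-2^{1/4}\kappa^{3/4}.$$
The right side is at most $\phi(\kappa)$ for all $\kappa\ge\kappa_0$, where $\kappa_0>11.8$ is an absolute constant.

Choose $c_0\ge1$ such that $F\le c_0\phi$ on $[2,\kappa_0]$. For $\kappa>\kappa_0$ we have $F(\kappa)=2F(f(\kappa))+F(g(\kappa))$. Induction on the depth gives $F\le c_0\phi$ on $[2,\infty)$. For $1<\kappa<2$ we have $F(\kappa)=1$. $\square$

## 6 Symmetric Sets

In this section $S$ is convex and symmetric. We set
$$\theta=\epsilon/6,\qquad\gamma=1+\theta,\qquad n=\lceil12/\theta^2\rceil .$$
A block is *clean* if all its slots, including the base, have $\kappa_i\le1$.

### 6.1 Main result

*Proof of Theorem 1.1(b).* If $d<2n$, apply Theorem 4.1 with no blocks and $\delta=1/d$. A light configuration then has no $\kappa_i>1$, so it is a $\gamma$-spanner. The cost is $O(d\Lambda/\theta)=O(\epsilon^{-3}\Lambda)$ calls.

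Now let $d\ge2n$. Use a layout with $\lfloor d/(2n)\rfloor\ge d/(4n)$ blocks of size $n$. It has at least $d/2$ singletons. Apply Theorem 4.1 with $\delta=1/(64c_0n^2)$, at a cost of $O(\epsilon^{-5}\Lambda)$ calls. Let
$$W=\sum_{\kappa_i>1}\kappa_i\le2\delta d\le\frac d{8n}.$$
At most $W$ slots have $\kappa_i>1$. So the number $m$ of clean blocks satisfies $d/(8n)\le m\le d/(2n)$.

Start from the system formed by the columns of $X$ and their duals. In each block that is not clean, rescale the pairs to $\big((p_i-p_o)/2,\,2b_i\big)$. The rescaled points lie in $S$. Let $\mathcal F$ consist of these pairs and the singleton pairs.

For this family, the quantity $M$ of Theorem 5.1 satisfies
$$M\le2W+2nW\le8n\delta d,\qquad\text{so}\qquad c_0M\le\frac d{8n}\le m .$$
The family has at least $d/2-W\ge c_0M$ good pairs, so Theorem 5.1 applies. Afterwards its heights are at most $12\gamma$, and all but at most $m$ of its pairs are unchanged good pairs.

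Since $|\mathcal F|\ge d/2\ge m$, we can select exactly $m$ pairs of $\mathcal F$ such that every unselected pair is good. Match the selected pairs with the clean blocks, and apply Lemma 6.1 to each match. All points of the resulting system lie in $S$, and all heights are at most $2+\epsilon$. The steps after the search take $O(d^2)$ operations. $\square$

### 6.2 Absorbing one pair

**Lemma 6.1.** *Let $G$ be a clean block of size $n$. Let $(x,b)$ be a pair of the system outside $G$, with $x\in S$ and $h(b)\le12\gamma$. Then this pair and the $n-1$ pairs of $G$ can be replaced by $n$ pairs with points in $S$ and heights at most $2+\epsilon$.*

*Proof.* Let $\bar p=\frac1n\sum_{i\in G}p_i$, and let $o$ be the base. For $i\neq o$ we have $\langle b_i,p_j-p_o\rangle=\delta_{ij}$ for all $j\in G$. Subtracting the average over $j$ gives
$$\langle b_i,p_j-\bar p\rangle=\delta_{ij}-1/n.\tag{3}$$
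Summing (3) over $i\ne o$ and negating shows that it also holds for $i=o$.

For $i\in G$, define
$$\tilde x_i=\frac{p_i-\bar p+\theta x}{2+\theta},\qquad\tilde b_i=(2+\theta)\Big(b_i+\frac b{\theta n}\Big).$$
The point $\tilde x_i$ is a convex combination of $p_i$, $-\bar p$ and $x$, so it lies in $S$.

We have $\langle b_i,x\rangle=0$ and $\langle b,p_j-\bar p\rangle=0$. Together with (3), this gives $\langle\tilde b_i,\tilde x_j\rangle=\delta_{ij}$, so Fact 3.2 applies. Finally,
$$h(\tilde b_i)\le(2+\theta)\gamma\Big(1+\frac{12}{\theta n}\Big)\le(2+\theta)(1+\theta)^2\le2+6\theta,$$
where the last step uses $\theta\le1/6$. $\square$

## Appendix A: Lower Bounds

In both proofs we specify a finite family of instances, each with a deterministic oracle. By fixing the random bits, it suffices to consider a deterministic algorithm that makes $Q$ calls and succeeds on at least half of the family. Its output is determined by its *transcript*, the sequence of oracle answers.

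### A.1 Convex sets

*Proof of Theorem 1.2(a).* Let $\rho=2Cd$. For $a\in\{1,\dots,d\}^d$, let $K_a$ be the convex hull of the points $\pm\rho^{a_i}e_i$. The oracle always returns a vertex.

If one basis is a $C$-spanner of both $K_a$ and $K_{a'}$, then $K_a\subseteq Cd\,K_{a'}$ and $K_{a'}\subseteq Cd\,K_a$. This forces $a=a'$.

There are $2d^2$ possible answers to a call. Hence $(2d^2)^Q\ge d^d/2$, which gives $Q\ge(d-1)/3$. $\square$

### A.2 General sets

We take $d=3n-1$ with $n$ large. For other $d$, add one or two coordinates together with their signed unit vectors. Fix
$$\eta=0.01,\qquad\alpha=1-\eta^2,\qquad\lambda=6\eta,\qquad t=30000,\qquad C_0=1+\eta^2/2=1.00005 .$$

Let $V$ be the disjoint union of sets $V_1,V_2,V_3$ of size $n$. Let $w\in\mathbb R^V$ equal $1$ on $V_1$ and $\eta$ elsewhere. The ambient space is the quotient $\mathbb R^V/\mathbb Rw$, which has dimension $d$. Its linear functionals are the vectors orthogonal to $w$.

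An instance is a partition of $V$ into triples $(f,i,g)\in V_1\times V_2\times V_3$. There are $(n!)^2$ instances. The set $S$ consists of the images of the following vectors and their negatives:

- the *unit vectors* $e_v$, for $v\in V$;
- the *decoys* $\alpha e_v+\frac\lambda t\sum_{u\in U}\sigma_ue_u$, for all $v\in V$, all $U\subset V$ with $|U|=t$, and all signs $\sigma_u$;
- for each triple, the *hidden vectors*
$$A=\alpha e_i-2\eta e_f+3\eta e_g,\qquad B=\alpha e_g+3\eta e_f-3\eta e_i .$$

Unit vectors, decoys and their negatives are *public*. Each listed vector has the form $\alpha'e_v+r$ with $\alpha'\in\{1,\alpha\}$ and $\|r\|_1\le\lambda$. We call $v$ its *head*.

These vectors have at most $t+1$ nonzero entries, and $w$ has full support. So distinct vectors have distinct images, and we identify each vector with its image.

For $q\in\mathbb R^V$, let $U(q)$ be a set of $t$ coordinates with the largest values $|q_u|$, with ties broken in a fixed way. Let $\mu(q)$ be the average of these $t$ values.

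*Proof of Theorem 1.2(b).* Order all vectors that occur in any instance, with the public ones first. The oracle returns the first maximizer in this order. We may assume $Q\ge n$ by adding dummy calls.

Call an answer *new* if it is a hidden vector from a triple that has not appeared in an earlier answer. There are at most $n$ new answers.

An answer that is not new is the first maximizer among the public vectors and the hidden vectors of the triples already seen. It is therefore determined by the preceding transcript.

A new answer has strictly larger value than every public vector. By Lemma A.2, its triple has two elements in $U(q)$. Given the preceding transcript, there are thus at most $4\binom t2n\le2t^2n$ possible new answers.

The number of transcripts is consequently at most
$$\sum_{j\le n}\binom Qj(2t^2n)^j\le\Big(\frac{eQ}n\Big)^n(2t^2n)^n=(2et^2Q)^n .$$
By Lemma A.1, a correct output determines the instance. Hence
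$$(2et^2Q)^n\ge\frac{(n!)^2}2\ge\Big(\frac{n^2}{2e^2}\Big)^n,$$
and $Q\ge n^2/(4e^3t^2)=\Omega(d^2)$. $\square$

**Lemma A.1 (Rigidity).** *Up to sign, every $C_0$-spanner of $S$ contains both hidden vectors of every triple.*

*Proof.* Let $x_1,\dots,x_d$ be a $C_0$-spanner, with signs chosen so that each $x_j$ is a listed vector. Let $b_j\perp w$ be the dual vectors. Since $e_v\in S$ for all $v$, we have $\|b_j\|_\infty\le C_0<2$.

**The heads are distinct.** If $x_j$ and $x_l$ with $j\neq l$ had the same head, then $\|x_j-x_l\|_1\le2\lambda+\eta^2<1/2$. This contradicts $\langle b_j,x_j-x_l\rangle=1$. So exactly one element $z\in V$ is not a head. We call its triple the *root*.

**There are no decoys.** Suppose that $x_j$ is a decoy with head $v$, and write $b=b_j$. Let $E$ be the union of the triples containing $v$ and $z$. Let $m=\max_{u\notin E}|b(u)|$. Since $|E|\le6$,
$$\mu(b)\le m+12/t .$$

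Take $u\notin E$ with $|b(u)|=m$. Let $x_l=\alpha'e_u+r$ be the basis vector with head $u$, so that $l\ne j$.

- If $x_l$ is a decoy, then $|\langle b,r\rangle|\le\lambda\mu(b)$.
- Otherwise $r$ is supported on the triple of $u$, which avoids $E$. Then $|\langle b,r\rangle|\le\lambda m$.

Now $\langle b,x_l\rangle=0$ gives $\alpha m\le\lambda(m+12/t)$. Hence $m\le12/t$ and $\mu(b)\le24/t$. We obtain the contradiction
$$1=\langle b,x_j\rangle\le\alpha C_0+\frac{24\lambda}t<1-\frac{\eta^2}2+4.8\cdot10^{-5}<1 .$$

**The volume factors over the triples.** The volume of the basis in the quotient is proportional to $|\det(w,x_1,\dots,x_d)|$. By Fact 3.1, no single exchange increases it by a factor above $C_0$.

Index the rows of this determinant by their heads, with $w$ in row $z$. Every row other than $w$ is supported on its own triple. So the matrix is block triangular, with one $3\times3$ diagonal block for each triple.

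The *state* of a triple consists of two bits, recording whether $A$ and $B$ are in the basis. In the columns $(f,i,g)$, the relevant rows are
$$w=(1,\eta,\eta),\qquad A=(-2\eta,\alpha,3\eta),\qquad B=(3\eta,-3\eta,\alpha).$$
The diagonal blocks have the following determinants.

| State | Triple other than the root | Root, when $z\in V_1$ |
|---|---|---|
| $00$ | $D_{00}=1$ | $R_{00}=1$ |
| $10$ | $D_{10}=1-\eta^2$ | $R_{10}=1+\eta^2$ |
| $01$ | $D_{01}=1-\eta^2$ | $R_{01}=1-4\eta^2$ |
| $11$ | $D_{11}=1+7\eta^2+\eta^4$ | $R_{11}=1+6\eta^2+15\eta^3+2\eta^4$ |

**Every triple has state $11$.** Let $(f,i,g)$ be the root. If $z\ne f$, its block contains the rows $w$ and $e_f$, and its determinant has absolute value at most $2\eta$. Exchanging $e_f$ for $e_z$ raises this to at least $1-4\eta^2$, which is impossible. So $z=f$.

The ratios $R_{10}/R_{00}$, $R_{11}/R_{10}$ and $R_{11}/R_{01}$ all exceed $C_0$, and each is realized by one exchange. So the root has state $11$.

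Since $D_{00}/D_{10}=D_{00}/D_{01}>C_0$, no other triple has state $10$ or $01$.

Finally, suppose that another triple $(f',i',g')$ has state $00$. Exchanging $e_{f'}$ for $e_f$ makes it the root and multiplies the volume by
$$\frac{D_{11}R_{00}}{R_{11}D_{00}}=\frac{1.00070001}{1.00061502}>1.00008>C_0 .$$
This is again impossible. $\square$

**Lemma A.2 (Masking).** *Suppose that a hidden vector or its negative has strictly larger inner product with $q$ than every public vector. Then two elements of its triple lie in $U(q)$.*

*Proof.* Scale $q$ so that $\|q\|_\infty=1$, and write $\mu=\mu(q)$. Some decoy or negated decoy has value $\alpha+\lambda\mu$.

Let $v$ be the head of the hidden vector. Among the other two elements of its triple, let $u$ have the larger value $|q_u|$. The assumption gives
$$\alpha|q_v|+\lambda|q_u|>\alpha+\lambda\mu .$$
Since $|q_v|\le1$, we get $|q_u|>\mu$. Moreover,
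$$\alpha(1-|q_v|)<\lambda(|q_u|-\mu)\le\alpha(1-\mu),$$
so $|q_v|>\mu$. Every coordinate outside $U(q)$ has absolute value at most $\mu$. Hence $u,v\in U(q)$. $\square$

## Appendix B: Applications

### B.1 Exploration designs

*Proof of Theorem 1.3.* Apply Theorem 4.1 with no blocks, $\gamma=1+\epsilon$ and $\delta=\epsilon$. This does not require convexity. List each $p_i$ exactly $\lceil\kappa_i\rceil$ times. The list has length
$$m\le d+\sum_{\kappa_i>1}\kappa_i\le(1+\epsilon)d .$$
For $x\in S$, divide the coefficient $\langle b_i,x\rangle$ equally among the copies of $p_i$. Each share has absolute value at most $\gamma$.

Let $Z$ have the listed points as columns, so that $x=Zc$ with $\|c\|_\infty\le\gamma$. Since $Z^\top(ZZ^\top)^{-1}Z$ is an orthogonal projection,
$$x^\top V^{-1}x=m\,c^\top Z^\top(ZZ^\top)^{-1}Zc\le m\|c\|_2^2\le m^2\gamma^2\le(1+\epsilon)^4d^2.\qquad\square$$

### B.2 Auerbach bases

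*Proof of Theorem 1.4.* Let $S$ be the unit ball of the dual norm. Then $h=\|\cdot\|$, and a subgradient of $\|\cdot\|$ at $q$ is a maximizer of $\langle q,\cdot\rangle$ over $S$. The system produced by Theorem 1.1(b) has $\|x_i\|_*\le1$ and $\|b_i\|\le2+\epsilon$. $\square$
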